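\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Hopf actions in dimension two]{Hopf actions on filtered regular
algebras of dimension two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, Walton, Wang and Zhang that
only group algebras act inner-faithfully, preserving the filtration, on a
non-PI filtered Artin-Schelter regular algebra of dimension 2, among finite
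dimensional Hopf algebras. The proof rests on one identity of $3\times3$
matrices and uses no homological algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A basic problem in noncommutative invariant theory is to decide whether a
given algebra has finite symmetries beyond those coming from groups. For
non-PI filtered Artin-Schelter (AS) regular algebras of dimension 2, Chan,
Walton, Wang and Zhang showed that there are none that preserve the
filtration. Our purpose is to derive their theorem directly from the
defining relation of the algebra. Throughout, $k$ is an algebraically closed
field of characteristic zero.

\begin{theorem}[{\cite[Theorem 0.1]{CWWZ}}]\label{main}
Suppose that a finite dimensional Hopf algebra $H$ acts inner-faithfully on
a non-PI filtered AS regular algebra $R$ of dimension 2, preserving the
filtration. Then $H$ is a group algebra. This applies in particular to the
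first Weyl algebra $R=A_1(k)$.
\end{theorem}

The proof in \cite{CWWZ} depends on three results about graded actions,
namely \cite[Theorems 0.6 and 5.10, Proposition 0.7]{CWZ}. For $A_1(k)$ it
also passes to the Rees ring, shows that this ring is Calabi-Yau, and
computes a homological codeterminant in its Koszul dual. Later work removes
the filtration hypothesis for Weyl algebras \cite{CEW} and for several other
quantizations \cite{EW}, using reduction modulo primes and prime powers.

None of this is needed here. Let $Y$ be the $3\times3$ matrix of the
coaction of $K=H^*$ on the span of $1$ and the two generators of $R$. The
relation of $R$ determines a grouplike element $D\in K$ and a scalar matrix
$N$, and one application of the antipode gives
\[
D^{-1}S^2(Y)D=N^{-1}YN.
\]
Since $S$ has finite order, it follows that $N$ commutes with $Y$. From
this, a few lines for each of the four possible forms of the relation show
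that $K$ is commutative. The only substantial inputs are two classical
theorems on antipodes, stated as Theorem~\ref{classical}.

Several of the ideas are due to others. The displayed identity is an affine
form of the formula of Chan, Walton and Zhang relating $S^2$ to the Nakayama
automorphism \cite[Theorem 0.1]{CWZ}, and combining that formula with the
finite order of $S$ is their method; see also \cite{LMZ}. Shen and Lu
\cite{SL} carried the method over to PBW deformations by homogenizing. The
identity for the relation $vu-uv-v$ is computed in \cite[Section 5.2]{CWWZ},
and our Lemma~\ref{solvable} follows the end of that argument. The trace
argument in Lemma~\ref{weyl} is a reduced form of the one in
\cite[Section 4]{CWWZ}. The $2\times2$ matrix manipulations go back to Manin
\cite{Ma} and to Dubois-Violette and Launer \cite{DL}. The contribution of
this note is to obtain the affine identity for all relations at once by a
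direct calculation, and to deduce every case of the theorem from it. No
result of these papers is used in the proof.

Section~\ref{sec1} fixes terminology and records the classical facts.
Section~\ref{sec2} establishes the matrix identity, and Section~\ref{sec3}
contains the proof of Theorem~\ref{main}.

\section{Definitions}\label{sec1}

We follow the conventions of \cite[Section 1]{CWWZ}. Thus the AS regular
algebras of global dimension 2 generated in degree one are the algebras
\begin{equation}\label{graded}\tag{E1.0.1}
k\langle u,v\rangle/(vu-quv-\lambda u^2),
\end{equation}
where either $\lambda=0$ and $q\in k^\times$, or $\lambda=q=1$. Each has the
basis $\{u^iv^j\}_{i,j\geq0}$.

\begin{definition}
An algebra $R$ is \emph{filtered AS regular of dimension 2} if it has a
generating subspace $U$, with $1\notin U$, such that the filtration
$F_n=(k1+U)^n$ has $\gr_FR$ of the form \eqref{graded}. An \emph{action} of
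$H$ on $R$ is a left $H$-module algebra structure. It \emph{preserves the
filtration} if $H\cdot F_1\subseteq F_1$, and it is \emph{inner-faithful} if
no nonzero Hopf ideal of $H$ annihilates $R$.
\end{definition}

\begin{theorem}\label{classical}
Let $L$ be a finite dimensional Hopf algebra over $k$, with antipode $S$.
\begin{enumerate}
\item[(a)] \textup{(Radford \cite{Ra})} $S$ has finite order.
\item[(b)] \textup{(Larson \cite{La})} If $S^2=\id$, then $L$ is semisimple
and cosemisimple.
\end{enumerate}
\end{theorem}

Part (b) applies whenever $L$ is commutative, since then $S^2=\id$. Recall
also that a subbialgebra $L'$ of $L$ is a Hopf subalgebra. Indeed, the
inclusion is invertible in the convolution algebra $\Hom(L',L)$, so its
inverse $S|_{L'}$ lies in the finite dimensional subalgebra $\Hom(L',L')$.
The following consequence is standard.

\begin{lemma}\label{skew}
In a finite dimensional Hopf algebra, let $s,t$ be grouplike and let
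$\Delta(y)=s\otimes y+y\otimes t$. If $s,t,y$ commute pairwise, then
$y\in k(t-s)$. In particular, every primitive element is zero.
\end{lemma}

\begin{proof}
The elements $s,t,y$ generate a commutative Hopf subalgebra, which is
cosemisimple. So in the two-dimensional comodule given by
$w_1\mapsto w_1\otimes s$ and $w_2\mapsto w_1\otimes y+w_2\otimes t$, the
line $kw_1$ has a complementary subcomodule $k(w_2+\mu w_1)$. This says that
$y+\mu s=\mu t$.
\end{proof}

\section{Initial analysis}\label{sec2}

From now on, $H$ and $R$ are as in Theorem~\ref{main}. Lift the generators
of \eqref{graded} to $u,v\in F_1$, and let $T_{\leq2}$ be the space of
elements of degree at most 2 in the free algebra $T=k\langle u,v\rangle$.
The surjection $T_{\leq2}\to F_2$ has a one-dimensional kernel $kr$, where
$r=vu-quv-\lambda u^2+(\text{lower terms})$.

\begin{lemma}\label{forms}
For a suitable basis $1,u,v$ of $F_1$, the relation $r$ is one of
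\begin{enumerate}
\item[(a)] $vu-quv+\gamma$, where $\gamma\in k$ and $q$ is not a root of
unity;
\item[(b)] $vu-uv-u^2+(\text{lower terms})$;
\item[(c)] $vu-uv-v$;
\item[(d)] $vu-uv-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda=1$ we have (b), so let $\lambda=0$. If $q\neq1$, adding scalars
to $u$ and $v$ removes the linear terms of $r$. Were $q$ a root of unity of
order $n\geq2$, the elements $u^n$ and $v^n$ would then be central. Since
the $u^iv^j$ span $R$, it would be a finite module over its center, hence
PI. So we have (a).

If $q=1$, then $[v,u]\in F_1$, and $[v,u]\ne0$ because $R$ is not
commutative. If $[v,u]$ is a scalar, rescaling $u$ gives (d). Otherwise,
take $[v,u]$ as the new $v$, complete $1,v$ to a basis of $F_1$ by a new
$u$, and rescale $u$ to get (c).
\end{proof}

\begin{notation}
Fix $u,v$ as in Lemma~\ref{forms}. Let $K=H^*$, with antipode $S$, and let
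$\rho\colon R\to R\otimes K$ be the coaction dual to the action. Write
\[
\rho(u)=1\otimes f_1+u\otimes a+v\otimes c,\qquad
\rho(v)=1\otimes f_2+u\otimes b+v\otimes d,
\]
and put
\[
f=(f_1,f_2),\qquad X=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
Y=\begin{pmatrix}1&f\\0&X\end{pmatrix}.
\]
Maps on $K$, and multiplication by elements of $K$, are applied to matrices
entrywise. With $x=(u,v)$, write the relation as
\[
r=(x-p)E\,x^t+\gamma,\qquad
E=\begin{pmatrix}-\lambda&-q\\1&0\end{pmatrix},
\]
for a row vector $p\in k^2$ and a scalar $\gamma$. This is possible because
$E$ is invertible. Finally, set
\[
M=-E^tE^{-1}=\begin{pmatrix}q^{-1}&\lambda(1+q^{-1})\\0&q\end{pmatrix},
\qquad N=\begin{pmatrix}1&p\\0&M\end{pmatrix}.
\]
\end{notation}

As for any comodule, $\Delta(Y_{ij})=\sum_lY_{il}\otimes Y_{lj}$ and
$S(Y)=Y^{-1}$. In blocks, the second equation says
\[
S(X)=X^{-1},\qquad S(f)X=-f,\qquad fS(X)=-S(f).
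\]
The entries of $Y$ generate a subbialgebra, hence a Hopf subalgebra, $L$ of
$K$. Since $\rho(R)\subseteq R\otimes L$, the Hopf ideal $L^\perp$ of $H$
annihilates $R$. By inner-faithfulness, \emph{the entries of $Y$ generate
the algebra $K$}.

The formulas for $\rho(u)$ and $\rho(v)$ also make $T$ a comodule algebra,
and $T_{\leq2}\to F_2$ is a comodule map. Its kernel $kr$ is therefore a
subcomodule, so $\rho(r)=r\otimes D$ in $T\otimes K$ for a grouplike element
$D$. Substitute $\rho(x)=xX+f$ and compare the quadratic, linear and
constant terms:
\begin{align}
XEX^t&=ED,\label{quad}\tag{E2.2.1}\\
(XEf^t)^t+(f-p)EX^t&=-pED,\label{lin}\tag{E2.2.2}\\
(f-p)Ef^t+\gamma&=\gamma D.\label{const}\tag{E2.2.3}
\end{align}
Define an algebra automorphism $\theta$ of $K$ by $\theta(y)=D^{-1}S^2(y)D$.

\begin{proposition}\label{identity}
We have $\theta(Y)=N^{-1}YN$.
\end{proposition}

\begin{proof}
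In blocks, the equation $N\theta(Y)=YN$ reads
\[
M\theta(X)=XM\qquad\text{and}\qquad\theta(f)+p\,\theta(X)=p+fM.
\]
Multiply \eqref{quad} on the left by $S(X)$, and then transpose, noting that
$E$ has scalar entries. This gives
\begin{equation}\label{inverse}\tag{E2.3.1}
EX^t=S(X)ED\qquad\text{and}\qquad E^tS(X)^t=XE^tD^{-1}.
\end{equation}
Applying $S$ to the first equation gives $ES(X)^t=D^{-1}S^2(X)E$. By the
second equation,
\[
\theta(X)=ES(X)^tDE^{-1}=E(E^t)^{-1}XE^tE^{-1}=M^{-1}XM.
\]

Next, the first equation of \eqref{inverse} and $fS(X)=-S(f)$ turn
\eqref{lin} into
\[
(XEf^t)^t=\bigl(S(f)+pS(X)-p\bigr)ED.
\]
Apply $S$ again. The $i$-th entry on the left is
$\sum_{j,l}X_{ij}E_{jl}f_l$, and its image is
$\sum_{j,l}S(f_l)E_{jl}S(X_{ij})$. So the left side becomes
\[
S(f)E^tS(X)^t=S(f)XE^tD^{-1}=-fE^tD^{-1},
\]
while the right side becomes $D^{-1}\bigl(S^2(f)+pS^2(X)-p\bigr)E$.
Multiplying on the right by $E^{-1}D$ yields
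$fM=\theta(f)+p\,\theta(X)-p$.
\end{proof}

\begin{corollary}\label{commute}
We have $NY=YN$ and $\theta=\id$.
\end{corollary}

\begin{proof}
The group of grouplike elements of $K$ is finite, so conjugation by $D$ has
finite order. It commutes with $S^2$, which has finite order by
Theorem~\ref{classical}(a). Hence $\theta^m=\id$ for some $m\geq1$, and
$N^m$ commutes with $Y$ by Proposition~\ref{identity}.

Now $N$ is a polynomial in $N^m$. In case (a) of Lemma~\ref{forms}, this
holds because $N=\diag(1,q^{-1},q)$ and $N^m$ has distinct eigenvalues. In
the other cases $N$ is unipotent, so $N=\exp(\frac1m\log N^m)$, where both
series are finite. Thus $NY=YN$, and $\theta$ fixes the entries of $Y$,
which generate $K$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec3}

We show that $K$ is commutative for each relation in Lemma~\ref{forms}.

\subsection{$\gr_FR$ is not commutative}

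\begin{lemma}\label{noncomm}
In cases \textup{(a)} and \textup{(b)}, the algebra $K$ is commutative.
\end{lemma}

\begin{proof}
(a) Since $Y$ commutes with $\diag(1,q^{-1},q)$, we have $Y=\diag(1,a,d)$.
Then \eqref{quad} gives $ad=D=da$.

(b) Since $X$ commutes with
$M=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, we have $c=0$
and $d=a$. So $a$ is grouplike and $a^{-1}b$ is primitive, whence $b=0$. Now
$D=a^2$ by \eqref{quad}, and $\Delta(f_i)=1\otimes f_i+f_i\otimes a$. Hence
$S(f_i)=-f_ia^{-1}$ and $S^2(f_i)=af_ia^{-1}$, so that
\[
f_i=\theta(f_i)=a^{-1}f_ia.
\]
By Lemma~\ref{skew}, $f_i\in k(a-1)$. Therefore $a$ generates $K$.
\end{proof}

\subsection{$\gr_FR$ is commutative}

\begin{lemma}\label{solvable}
If $r=vu-uv-v$, then $K$ is commutative.
\end{lemma}

\begin{proof}
Here $M=I$ and $p=(-1,0)$, so $NY=YN$ says that $a=1$ and $b=0$. Thus $d$ is
grouplike and $\Delta(c)=d\otimes c+c\otimes1$. The $(2,2)$-entry of
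\eqref{quad} is $dc-cd=0$, so $c=\mu(d-1)$ for some $\mu\in k$ by
Lemma~\ref{skew}. Replacing $u$ by $u-\mu v$ preserves the relation and
makes $c=0$. Then $f_1$ is primitive, so $f_1=0$. Finally, \eqref{const}
reads $f_2f_1-f_1f_2=f_2$, so $f_2=0$. Therefore $d$ generates $K$.
\end{proof}

\begin{lemma}\label{weyl}
If $r=vu-uv-1$, then $K$ is commutative.
\end{lemma}

\begin{proof}
Equation \eqref{const} reads $D=1+[f_1,f_2]$, so left multiplication by $D$
on $K$ has trace $\dim K$. As $D$ has finite order, this operator is
diagonalizable and its eigenvalues are roots of unity. In characteristic
zero, a sum of $n$ roots of unity equals $n$ only if all of them are $1$.
Hence $D=1$.

It follows that $S^2=\theta=\id$, so $K$ is cosemisimple by
Theorem~\ref{classical}(b). Thus $k1$ has a complementary subcomodule in
$F_1$. After adding scalars to $u$ and $v$, which changes neither $r$ nor
$D$, we may assume that $f=0$. By \eqref{inverse},
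\[
X^{-1}=EX^tE^{-1}=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}.
\]
Writing out $XX^{-1}=I=X^{-1}X$ gives
\[
\begin{pmatrix}ad-bc&ba-ab\\cd-dc&da-cb\end{pmatrix}=I=
\begin{pmatrix}da-bc&db-bd\\ac-ca&ad-cb\end{pmatrix}.
\]
The diagonal entries give $ad=da$ and $bc=cb$, and the other entries give
the remaining four commutation relations. So the generators $a,b,c,d$ of $K$
commute.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemmas~\ref{forms}, \ref{noncomm}, \ref{solvable} and \ref{weyl}, $K$ is
commutative. It is then semisimple by Theorem~\ref{classical}(b), so it is a
product of copies of $k$. The algebra maps $K\to k$ therefore form a basis
of $K^*=H$. These maps are the grouplike elements of $H$, so $H$ is a group
algebra. \qed

\end{document}
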